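\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\rm e}}
\renewcommand{\i}{{\rm i}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\sph}{{\rm sph}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\title[Zero energy limits]{A short proof of the zero energy limits of wave and scattering matrices}
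\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derezi\'nski and Skibsted proved that the Isozaki--Kitada wave matrices and
scattering matrices of a slowly decaying attractive potential stay continuous
at energy zero. We prove this again, under the same hypotheses and in the same
scales of spaces, with no low energy resolvent estimates, no
pseudodifferential calculus and no transport equations. A change of the radial
variable turns the Schr\"odinger equation at any energy $\lambda\geq0$ into a
Helmholtz equation of energy one on a half-cylinder. The result then follows
from one energy inequality and a compactness argument. The proof also shows
that the scattering matrices preserve each Sobolev space on the sphere,
uniformly down to energy zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}\label{s:intro}

Let $H=H_0+V$ on $L^2(\R^d)$, $d\geq1$, with $H_0=-\frac12\Delta$. Long-range
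scattering theory for $H$ is classical as long as the energy stays away from
zero. Derezi\'nski and Skibsted \cite{DS2} found that it extends continuously
to zero when the leading part $V_1$ of $V$ is radial, attractive and slowly
decaying. The model case is $V_1=-\gamma|x|^{-\mu}$ for large $|x|$, with
$\gamma>0$ and $0<\mu<2$. The rest of $V$ may be non-radial, long-range and
locally singular. This paper gives a shorter and more elementary proof of
their result.

We first recall the objects involved, then state the theorems, and then
compare our argument with the earlier ones.

\subsection{Wave and scattering matrices at positive energies}

Write $r=|x|$, $\hat x=x/r$ and $\xi=\sqrt{2\lambda}\,\omega$ with
$\omega\in S^{d-1}$. Let $\phi^\pm(x,\omega,\lambda)$ be the solutions of the
eikonal equation constructed in \cite{DS1}, see Subsection \ref{ss:quoted}.
The Isozaki--Kitada modifiers are
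\[
 J^\pm f(x)=(2\pi)^{-d/2}\int\e^{\i\phi^\pm(x,\omega,\lambda)}
 \chi_1(r)\chi_2(\pm\hat x\cdot\omega)\hat f(\xi)\,\d\xi .
\]
The smooth cutoffs $\chi_1$ and $\chi_2$ equal $1$ near $\infty$ and near $1$,
respectively, and localize to the domain of $\phi^\pm$. The wave operators and
the scattering operator are defined by
\begin{equation}\label{eq:W}
 W^\pm f=\lim_{t\to\pm\infty}\e^{\i tH}J^\pm\e^{-\i tH_0}f
 \quad\text{for }\hat f\in C_c^\infty(\R^d\setminus\{0\}),
 \qquad S=W^{+*}W^- .
\end{equation}
The maps $\cF_0(\lambda)f=(2\lambda)^{(d-2)/4}\hat f(\sqrt{2\lambda}\,\cdot)$
diagonalize $H_0$. For $\lambda>0$, the \emph{wave matrices}
$W^\pm(\lambda):L^2(S^{d-1})\to L^2_\loc(\R^d)$ and the \emph{scattering
matrices} $S(\lambda)\in\cB(L^2(S^{d-1}))$ are the unique strongly continuous
families such that, for $f$ as in \eqref{eq:W},
\begin{equation}\label{eq:matrices}
 W^\pm f=\int_0^\infty W^\pm(\lambda)\cF_0(\lambda)f\,\d\lambda,\qquad
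 \cF_0(\lambda)Sf=S(\lambda)\cF_0(\lambda)f\quad\text{a.e.}
\end{equation}

\subsection{Wave and scattering matrices at low energies}

Put $L^{2,s}=\langle x\rangle^{-s}L^2(\R^d)$, where
$\langle x\rangle=(1+r^2)^{1/2}$. Let $\Lambda=(1-\Delta_{S^{d-1}})^{1/2}$, and
let $\cH^n=\Lambda^{-n}L^2(S^{d-1})$ be the Sobolev spaces on the sphere. We
use the $\lambda$-dependent weights
\[
 g=\sqrt{2\lambda-2V_1},\qquad
 \kappa_{n,\epsilon}=(\langle x\rangle g)^{-n}\langle x\rangle^{-\frac12-\epsilon}g^{\frac12}.
\]
In both theorems we assume Conditions \ref{c:1}--\ref{c:3} below, which are
the hypotheses of \cite{DS2}.

\begin{thm}\label{thm:W}
There are operators $W^\pm(0)$ such that, for all $n\geq0$ and $\epsilon>0$,
\[
 [0,\infty[\,\ni\lambda\mapsto\kappa_{n,\epsilon}W^\pm(\lambda)
 \in\cB(\cH^{-n},L^2(\R^d))
\]
is norm continuous. In particular, if $s>\frac12+\frac\mu4$, then
$W^\pm(\lambda)\to W^\pm(0)$ in the norm of $\cB(L^2(S^{d-1}),L^{2,-s})$ as
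$\lambda\searrow0$.
\end{thm}

\begin{thm}\label{thm:S}
As $\lambda\searrow0$, $S(\lambda)$ converges strongly on $L^2(S^{d-1})$ to a
unitary operator $S(0)$. For all $n\in\R$ and $\epsilon>0$, the map
$[0,\infty[\,\ni\lambda\mapsto S(\lambda)$ is strongly continuous in
$\cB(\cH^n)$ and norm continuous in $\cB(\cH^n,\cH^{n-\epsilon})$.
\end{thm}

These are the main results of \cite{DS2} on wave and scattering matrices,
Theorems 1.2 and 1.3 there, with the full ranges of spaces of Theorems 6.5, 6.6
and 7.2. (We use the numbering of the preprint.) The assertion about
$\cB(\cH^n)$, with no loss of derivatives, is slightly stronger than
\cite[Theorem 7.2]{DS2}. That paper goes on to study the singularities of the
kernel of $S(0)$ when $V_1$ is homogeneous. We do not treat that question.

\subsection{Earlier work}

The proof in \cite{DS2} solves transport equations to infinite order and
writes $W^\pm(\lambda)$ and $S(\lambda)$ in terms of Fourier integral operators
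and the resolvent. It then applies the uniform microlocal resolvent estimates
of Fournais and Skibsted \cite{FS}, which rest on a singular Mourre theory and
an energy-dependent pseudodifferential calculus.

Skibsted \cite{Sk} later built a stationary theory, regular at zero, for a
larger class of potentials. His matrices are parametrized by initial rather
than asymptotic velocities. The construction uses uniform resolvent estimates
and strong radiation condition bounds. Ito and Tagawa \cite{IT} recently proved
low energy resolvent estimates without microlocal analysis, for a radial
potential with a bounded short-range perturbation; they do not discuss
scattering matrices. Sussman \cite{Su} obtained complete resolvent asymptotics
for Coulomb-like potentials by microlocal methods.

\subsection{Method of proof}

We work only with solutions of $(H-\lambda)u=0$. We take a nearly radial
solution of the eikonal equation as a new radial variable $z$, keep the angle
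$\hat x$, and divide the equation by $\lambda-V$. Its main part becomes
\[
 -w''+m(z)\Lambda^2w=w,\qquad m\asymp z^{-2},\quad -m'\asymp z^{-3},
\]
uniformly for bounded $\lambda\geq0$. In this form the energy zero plays no
special role.

Functions of $\Lambda$ commute with the main part, and their commutators with
the long-range remainder are short-range. So one energy inequality applies to
$w$ and to its angular mollifications at once. It bounds a solution in terms of
its incoming or its outgoing amplitude, in negative Sobolev norms, and it shows
that either amplitude determines the solution. Continuity in $\lambda$ follows
by compactness.

Besides textbook analysis we quote two results, both stated in Subsection
\ref{ss:quoted}. One is the classical mechanics of \cite{DS1}, which defines
the phases in \eqref{eq:W}. The other is the standard theory at positive
energies, with no uniformity as $\lambda\searrow0$. Both are also inputs of
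\cite{DS2}. No result proved in \cite{DS2,FS,Sk,IT} is used.

The individual tools have a long history. The description of $S(\lambda)$ by
amplitudes of solutions is that of \cite{AH,GY} and \cite[Section 8]{DS2}. The
nearly radial phase, and the stationary phase computation linking it to
$J^\pm$, come from \cite{II} and \cite[Section 5]{DS2}; we include the proofs.
In dimension one our change of variables is the Liouville transformation,
cf.~\cite{Ya}, and eikonal radial coordinates appear in \cite{ACH,Sk}. The
energy functional is Kato's \cite{Ka}. It was used at zero energy in
\cite[Section 2]{FS}, and with an integrating factor in \cite{CV,Da}. The
commutator bound is a form of Friedrichs' lemma \cite{Fr}. Its use here is
close to the module regularity arguments at positive energy, see for instance
\cite{GHS}. The uniqueness proof uses logarithmic convexity as in \cite{AN},
and the removal of a local error term by contradiction goes back to Eidus
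\cite{Ei}. Our contribution is to combine these tools so that resolvent
estimates near zero are no longer needed.

\subsection{Organization of the paper}

Section \ref{s:cond} lists the hypotheses and the quoted results. Section
\ref{s:change} carries out the change of variables, and Section \ref{s:energy}
proves the energy inequality. In Section \ref{s:gen} we construct the solutions
with a given amplitude. Sections \ref{s:wave} and \ref{s:scat} relate them to
$W^\pm$ and $S$ and finish the proofs.

\section{Conditions}\label{s:cond}

\subsection{Potentials and notation}

\begin{cond}\label{c:1}
$V=V_1+V_2+V_3$ with real-valued terms, and the following holds for some
$\mu\in\,]0,2[$ and $\epsilon_1,\tilde\epsilon_1,\epsilon_2>0$.
\begin{enumerate}[\quad\normalfont(1)]
\item $V_1$ and $V_2$ are smooth, with
$\partial^\gamma V_1=O(\langle x\rangle^{-\mu-|\gamma|})$ and
$\partial^\gamma V_2=O(\langle x\rangle^{-\mu-\epsilon_2-|\gamma|})$ for all
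$\gamma$.
\item $V_1<0$. For $r\geq1$ it is radial, $V_1\leq-\epsilon_1r^{-\mu}$ and
$rV_1'\leq-(2-\tilde\epsilon_1)V_1$.
\item $V_3$ has compact support and is $H_0$-compact.
\end{enumerate}
\end{cond}

\begin{cond}\label{c:2}
If $V_2\neq0$, then for some
$\bar\epsilon_1>\max\big(0,1-\frac{2(\mu+2\epsilon_2)}{2+\mu}\big)$,
\[
 \limsup_{r\to\infty}\ \max\big(r^{-1}V_1'(r),V_1''(r)\big)
 \Big(\int_1^r(-2V_1(s))^{-1/2}\d s\Big)^2<\tfrac14(1-\bar\epsilon_1^2).
\]
\end{cond}

\begin{cond}\label{c:3}
$H$ has no positive eigenvalue, and no compactly supported eigenfunction with
eigenvalue zero.
\end{cond}

Condition \ref{c:2} enters only through Proposition \ref{p:classical}. The
second half of Condition \ref{c:3} is the unique continuation property at
infinity, \cite[Assumption 2.1]{FS}.

We fix an arbitrary $\lambda_0>0$ and let $\lambda\in[0,\lambda_0]$. Unless we
say otherwise, constants do not depend on $\lambda$. We write $a\asymp b$ for
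$cb\leq a\leq Cb$. We write $f=\cO(b)$ if each derivative
$r^{|\gamma|}\partial_x^\gamma\partial_\omega^\beta f$ is bounded by a constant
times $b$ and is jointly continuous in all variables, including $\lambda$.
Inner products are antilinear in the first argument. If $d=1$, the sphere has
two points and all angular derivatives are zero.

By Condition \ref{c:1},
$(r^2g^2)'\geq4\lambda r-2\tilde\epsilon_1rV_1\geq2c_0rg^2$ for $r\geq1$, where
$c_0=\min(1,\tilde\epsilon_1/2)$. Thus, for $r\geq1$,
\begin{equation}\label{eq:g}
 c_0g\leq(rg)'\leq Cg,\qquad cr^{-\mu/2}\leq g\leq C,\qquad g=\cO(g),\qquad
 V_2=\cO(r^{-\epsilon_2}g^2).
\end{equation}

\subsection{Quoted results}\label{ss:quoted}

The first result is from \cite{DS1}; it is summarized in this form in
\cite[Subsection 3.2]{DS2}. The subscript ``sph'' marks objects built from
$V_1$ instead of $V$.

\begin{prop}\label{p:classical}
There are $R_0\geq1$ and $\sigma_0,\breve\epsilon>0$ with the following
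property. Let $\lambda\geq0$, $\omega\in S^{d-1}$, and let $x$ lie in the
region $\{r\geq R_0,\ \hat x\cdot\omega\geq1-\sigma_0\}$. Exactly one classical
orbit of energy $\lambda$ starts at $x$, stays in this region and escapes in
the direction $\omega$. Its initial velocity $F^+(x,\omega,\lambda)$ is a
gradient in $x$, and
\begin{equation}\label{eq:F}
 F^+=\cO(g),\qquad F^+-F^+_\sph=\cO(r^{-\breve\epsilon}g).
\end{equation}
\end{prop}

The phases in the definition of $J^\pm$ are given by $\nabla_x\phi^+=F^+$,
$\phi^+(R_0\omega,\omega,\lambda)=\sqrt{2\lambda}R_0$ and
$\phi^-(x,\omega,\lambda)=-\phi^+(x,-\omega,\lambda)$.

The second result is standard long-range theory. For (i) see \cite{IK} and
\cite[Chapter 4]{DG}. For (ii) see \cite{IS} and \cite[Section 30.2]{Ho2}; the
term $V_3$ is included in the usual way, by the resolvent equation. We write
$R(\zeta)=(H-\zeta)^{-1}$.

\begin{prop}\label{p:positive}
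\begin{enumerate}[\normalfont(i)]
\item The limits \eqref{eq:W} exist, do not depend on $\chi_1$ and $\chi_2$,
and extend to isometries.
\item Let $s>\frac12$. The limits
$R(\lambda\pm\i0)=\lim_{\eta\searrow0}R(\lambda\pm\i\eta)$ exist in
$\cB(L^{2,s},L^{2,-s})$, locally uniformly in $\lambda\in\,]0,\infty[$. If
$f\in L^{2,s}$ and $u=R(\lambda\pm\i0)f$, then $u\in H^2_\loc$,
$(H-\lambda)u=f$, $\nabla u\in L^{2,-s}$ and
\[
 \lim_{R\to\infty}R^{-1}\int_{r<R}|(\partial_r\mp\i\sqrt{2\lambda})u|^2\,\d x=0.
\]
\end{enumerate}
\end{prop}

From now on $\epsilon$ is a fixed number with
$0<\epsilon<\min(c_0,\mu,\epsilon_2,\breve\epsilon)$. It may be taken
arbitrarily small.

\section{Change of variables}\label{s:change}

In this section we bring $H-\lambda$, outside a compact set, into a form that
is uniform in $\lambda$.

\subsection{A nearly radial phase}

Put
\[
 \phi_0(r)=\sqrt{2\lambda}R_0+\int_{R_0}^rg(s)\,\d s,\qquad
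 h(r)=\Big(\int_r^\infty s^{-2}g(s)^{-1}\d s\Big)^{-1}.
\]
By \eqref{eq:g}, $rg\to\infty$ uniformly, $(rg)'\asymp g$ and
$-((rg)^{-1})'\asymp r^{-2}g^{-1}$. Hence $\phi_0\asymp h\asymp rg$ for large
$r$.

\begin{lemma}\label{l:phase}
There are $R_1$ and $\sigma_1>0$ such that, for $r\geq R_1$, the function
$\phi^+(x,\cdot,\lambda)$ has exactly one critical point $\omega_c$ in the cap
$\hat x\cdot\omega\geq1-\sigma_1$. We have $\omega_c=\hat x+\cO(r^{-\epsilon})$,
and the Hessian at $\omega_c$ is $-h(I+O(r^{-\epsilon}))$. The critical value
$\phi(x,\lambda)$ satisfies
\begin{equation}\label{eq:phi}
 |\nabla\phi|^2=2(\lambda-V),\qquad \phi=\phi_0+\cO(r^{1-\epsilon}g).
\end{equation}
\end{lemma}

\begin{proof}
Since $(r^{1-\epsilon}g)'\geq(c_0-\epsilon)r^{-\epsilon}g$, integration of
\eqref{eq:F} along rays gives
\begin{equation}\label{eq:phiplus}
 \phi^+=\cO(rg),\qquad \phi^+-\phi^+_\sph=\cO(r^{1-\epsilon}g).
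\end{equation}
The function $\phi^+_\sph$ depends on $x$ and $\omega$ only through $r$ and the
angle $\alpha$ between $\hat x$ and $\omega$. Moreover
$\partial_\alpha\phi^+_\sph=-L$, where $L$ is the angular momentum of the
orbit. For fixed $r,\lambda$ and small $\alpha$, the angle swept by the orbit is
\[
 \alpha=\int_r^\infty Ls^{-2}\big(g(s)^2-L^2s^{-2}\big)^{-1/2}\d s=L/h+O(L^3).
\]
So $\omega=\hat x$ is a critical point of $\phi^+_\sph$, with value $\phi_0$ and
Hessian $-hI$.

Write $\omega=\sqrt{1-|\eta|^2}\,\hat x+\eta$ with $\eta\perp\hat x$, expressed
in a local orthonormal frame. By Taylor's formula and $h\asymp rg$, on a fixed
small ball we have $(rg)^{-1}\nabla_\eta\phi^+_\sph=T(x,\eta)\eta$, where the
matrices $T$ and $T^{-1}$ are $\cO(1)$. The equation $\nabla_\eta\phi^+=0$
therefore reads
\[
 \eta=-(rgT)^{-1}\nabla_\eta(\phi^+-\phi^+_\sph).
\]
The right hand side is $\cO(r^{-\epsilon})$, so it is a contraction for large
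$r$. Differentiating the equation shows that the fixed point is
$\cO(r^{-\epsilon})$. With \eqref{eq:phiplus} this gives the assertions on
$\omega_c$, on the Hessian and on $\phi-\phi_0$. Finally
$\nabla\phi=F^+(x,\omega_c,\lambda)$, because $\omega_c$ is critical, and this
is the velocity of an orbit of energy $\lambda$.
\end{proof}

\subsection{The equation on a half-cylinder}

Enlarge $R_1$ so that $\supp V_3\subset\{r<R_1\}$, and so that
$\partial_r\phi\asymp g$ and $\phi\asymp rg$ for $r\geq R_1$. If $z_0$ is large,
then
\[
 z=\phi(x,\lambda),\qquad\theta=\hat x
\]
maps $\Omega=\{r>R_1,\ \phi\geq z_0\}$ diffeomorphically onto
$[z_0,\infty[\,\times S^{d-1}$. We have $z\asymp rg$, hence
$cr^{1-\mu/2}\leq z\leq Cr$. The new coordinate vector fields are
\begin{equation}\label{eq:fields}
\begin{split}
 z\partial_z&=\frac{\phi}{r\partial_r\phi}\,r\partial_r=\cO(1)\,r\partial_r,\\
 \nabla_\theta&=\nabla_{\hat x}-\frac{\nabla_{\hat x}\phi}{r\partial_r\phi}\,r\partial_r
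 =\nabla_{\hat x}+\cO(z^{-\epsilon})\,r\partial_r .
\end{split}
\end{equation}
Here $\nabla_\theta$ and $\nabla_{\hat x}$ are the spherical gradients at fixed
$z$ and at fixed $r$. So a bound $\cO(b)$ also controls all derivatives with
respect to $z\partial_z$ and $\nabla_\theta$.

Let $z^{-a}\Diff^j$ be the set of $z$-dependent differential operators on the
sphere of order at most $j$ with coefficients $\cO(z^{-a})$. From now on a
prime denotes $\partial_z$. Put
\begin{equation}\label{eq:rho}
\begin{split}
 \nu&=|\nabla\phi|=g\,(1+\cO(r^{-\epsilon})),\\
 \rho&=\nu\,(r^{d-1}/\partial_r\phi)^{1/2}
 =g^{\frac12}r^{\frac{d-1}2}(1+\cO(r^{-\epsilon})).
\end{split}
\end{equation}
Then $\nu^2\d x=\rho^2\d z\,\d\theta$.

\begin{lemma}\label{l:normal}
Let $P=2\rho\nu^{-2}(H-\lambda)\rho^{-1}$. If $z_0$ is large enough, then on
$\Omega$
\begin{align}
 P&=-D^2-1+B+q\label{eq:P1}\\
  &=-\partial_z^2-1+m\Lambda^2-2Y\partial_z+Q+q.\label{eq:P2}
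\end{align}
Here $D=\partial_z+Y$, where $Y\in z^{-1-\epsilon}\Diff^1$ is antisymmetric on
$L^2(S^{d-1})$. Furthermore $Q\in z^{-2-\epsilon}\Diff^2$, the functions
$m=m(z)$ and $q=q(z,\theta)$ are real and $\cO(z^{-2})$, and
$B\in z^{-2}\Diff^2$ is symmetric, with
\begin{equation}\label{eq:B}
 B\asymp z^{-2}\Lambda^2,\qquad -[D,B]\geq cz^{-1}B
\end{equation}
as forms on the sphere.
\end{lemma}

\begin{proof}
Let $X$ be the component of $(r\nu^2)^{-1}\nabla\phi$ orthogonal to $\hat x$.
By \eqref{eq:phi}, $X=\cO(z^{-1-\epsilon})$. Put
$Z=\partial_z+X\cdot\nabla_\theta$ and $M=(r\nu)^{-2}I-X\otimes X$. We have
$\nabla u=u'\nabla\phi+r^{-1}\nabla_\theta u$, and the eikonal equation says
that $2(H-\lambda)=-\Delta-\nu^2$. Hence, for test functions $u$,
\begin{equation}\label{eq:form}
 2\langle u,(H-\lambda)u\rangle
 =\int\big(|Zu|^2+\nabla_\theta\bar u\cdot M\nabla_\theta u-|u|^2\big)
 \rho^2\,\d z\,\d\theta .
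\end{equation}
Let $Y=X\cdot\nabla_\theta+\frac12\Div_\theta X$. Then
$\rho Z\rho^{-1}=D+\beta$ and $\rho\nabla_\theta\rho^{-1}=\nabla_\theta+b$, with
real $\beta=\cO(z^{-1})$ and $b=\cO(1)$. Substituting $u=\rho^{-1}w$ in
\eqref{eq:form}, we get
\[
 P=-D^2-1-\Div_\theta M\nabla_\theta
 +\big(\beta^2-Z\beta+b\cdot Mb-\Div_\theta(Mb)\big).
\]
The last bracket is a real function which is $\cO(z^{-2})$.

Let $m(z)$ be the mean of $(r\nu)^{-2}$ over $\theta$, and put
$B=-\Div_\theta M\nabla_\theta+m$. This gives \eqref{eq:P1}. By
\eqref{eq:fields} and \eqref{eq:rho},
$\nabla_\theta(r\nu)^{-2}=\cO(z^{-2-\epsilon})$, so
$M=mI+\cO(z^{-2-\epsilon})$. Therefore
\begin{equation}\label{eq:Bm}
 B-m\Lambda^2\in z^{-2-\epsilon}\Diff^2,\qquad
 [D,B]-m'\Lambda^2\in z^{-3-\epsilon}\Diff^2,
\end{equation}
and \eqref{eq:P2} holds with $Q=B-m\Lambda^2-Y'-Y^2$. For large $z$ we have
$r\nu\asymp z$ and, by the first bound in \eqref{eq:g},
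$\partial_z(r\nu)=\partial_r(r\nu)/\partial_r\phi\asymp1$. Thus
$m\asymp z^{-2}$ and $-m'\asymp z^{-3}$, and \eqref{eq:B} follows from
\eqref{eq:Bm}.
\end{proof}

\section{Energy estimates}\label{s:energy}

In this section $u\in H^2_\loc(\R^d)$ solves $(H-\lambda)u=0$. We regard
$w=\rho u$ as a smooth function of $z\geq z_0$ with values in
$C^\infty(S^{d-1})$. It satisfies $Pw=0$. We write $\|\cdot\|_n$ for the norm
of $\cH^n$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and
inner product of $L^2(S^{d-1})$.

\subsection{Incoming and outgoing amplitudes}

For $n\geq0$ put
\[
 N_n(u)^2=\int_{z_0}^\infty z^{-1-\epsilon}
 \big(\|w\|_{-n}^2+\|w'\|_{-n}^2+z^{-2}\|w\|_{1-n}^2\big)\d z .
\]
Let $\cV(\lambda)$ be the space of solutions $u$ with $N_n(u)<\infty$ for some
$n$. Define $a_\pm(z)=\frac12\e^{\mp\i z}(w\mp\i w')$, so that
\begin{equation}\label{eq:wa}
 w=\e^{\i z}a_+(z)+\e^{-\i z}a_-(z),\qquad
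 w'=\i\e^{\i z}a_+(z)-\i\e^{-\i z}a_-(z).
\end{equation}

\begin{lemma}\label{l:amp}
If $N_n(u)<\infty$, the limits $a_\pm=a_\pm[u]=\lim_{z\to\infty}a_\pm(z)$ exist
in $\cH^{-n-2}$, and
\begin{equation}\label{eq:rate}
 \|a_\pm-a_\pm(z)\|_{-n-2}\leq Cz^{-\epsilon/2}N_n(u).
\end{equation}
\end{lemma}

\begin{proof}
We have $a_\pm'(z)=\mp\frac\i2\e^{\mp\i z}(w''+w)$. By \eqref{eq:P2},
\[
 \|w''+w\|_{-n-2}\leq Cz^{-1-\epsilon}(\|w\|_{-n}+\|w'\|_{-n}).
\]
Integrate, and use the Cauchy--Schwarz inequality.
\end{proof}

We call $a_+$ and $a_-$ the \emph{outgoing} and the \emph{incoming amplitude}
of $u$.

\subsection{The main estimate}

For a smooth function $v$ on the half-cylinder we define the following
functions of $z$:
\begin{align*}
 G(v)&=\langle v,Bv\rangle,& \cE(v)&=\|v\|^2+\|Dv\|^2+G(v),\\
 \Phi(v)&=\Im\langle v,Dv\rangle,& E(v)&=\|v\|^2+\|Dv\|^2-G(v).
\end{align*}
Clearly $|E|\leq\cE$ and $2|\Phi|\leq\cE$. By Lemma \ref{l:normal},
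\begin{equation}\label{eq:equiv}
 \cE(v)\asymp\|v\|^2+\|v'\|^2+z^{-2}\|v\|_1^2 .
\end{equation}

We record two facts about $w$ itself. First, by interior regularity, for each
$z_1$ there are $C$ and $R$ such that
\begin{equation}\label{eq:local}
 \cE(w)\leq C\|u\|^2_{L^2(r<R)}\quad\text{on }[z_0,z_1].
\end{equation}
Second, on a level surface of $\phi$ the normal derivative is
$\partial_{\bf n}=\nu Z$ and the surface measure is $\rho^2\nu^{-1}\d\theta$.
So $\Phi(w)$ is the integral of $\Im(\bar u\,\partial_{\bf n}u)$ over this
surface. Since $\bar u\Delta u$ is real, Green's formula gives
\begin{equation}\label{eq:flux}
 \Phi(w)=0 .
\end{equation}

\begin{prop}\label{p:main}
Let $l\geq4$ and $0\leq n\leq l$ be even integers. There are $C$ and $R$ such
that, for all $u\in\cV(\lambda)$ with $N_{l-4}(u)<\infty$ and for either sign,
\begin{equation}\label{eq:main}
 N_n(u)+\|a_\mp\|_{-n}\leq C\big(\|a_\pm\|_{-n}+\|u\|_{L^2(r<R)}\big).
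\end{equation}
If $u\in\cV(\lambda)$ has an amplitude in $L^2(S^{d-1})$, then $N_0(u)<\infty$
and $\|a_+\|=\|a_-\|$.
\end{prop}

\begin{proof}
\noindent{\bf Step I}. For $0<\delta\leq1$ put
\[
 A=(\Lambda^n+\delta\Lambda^l)^{-1},\qquad v=Aw .
\]
All constants below are independent of $\delta$. If $T$ is a differential
operator of order $j$ on the sphere, then
\[
 T-ATA^{-1}=A[A^{-1},T]
 =(A\Lambda^n)\,\Lambda^{-n}[\Lambda^n,T]
 +(\delta A\Lambda^l)\,\Lambda^{-l}[\Lambda^l,T].
\]
The operators $A\Lambda^n$ and $\delta A\Lambda^l$ are contractions. As $n$ and
$l$ are even, the two commutators on the right are differential operators, of
orders at most $n+j-1$ and $l+j-1$. Hence $T-ATA^{-1}$ is bounded from
$\cH^{j-1}$ to $L^2$, with a norm controlled by finitely many derivatives of
the coefficients of $T$.

Now $Pv=(P-APA^{-1})v$, and $A$ commutes with $-\partial_z^2-1+m\Lambda^2$. We
apply the last observation to $Y$, $Q$ and $q$ in \eqref{eq:P2}. For
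$f=D^2v+v-Bv=qv-Pv$ we obtain
\[
 \|f\|\leq C\big(z^{-1-\epsilon}\|v'\|+z^{-2-\epsilon}\|v\|_1+z^{-2}\|v\|\big)
 \leq Cz^{-1-\epsilon}\cE(v)^{1/2}.
\]

\noindent{\bf Step II}. In this step $G,\Phi,E,\cE$ are evaluated on $v$. Since
$Y$ is antisymmetric,
$\langle v_1,v_2\rangle'=\langle Dv_1,v_2\rangle+\langle v_1,Dv_2\rangle$. Thus
\[
 E'=2\Re\langle Dv,f\rangle-\langle v,[D,B]v\rangle,\qquad
 \Phi'=\Im\langle v,f\rangle .
\]
By \eqref{eq:B} and Step I there is a constant $K$ such that
\begin{equation}\label{eq:diff}
 E'\geq cz^{-1}G-Kz^{-1-\epsilon}\cE,\qquad|\Phi'|\leq Kz^{-1-\epsilon}\cE .
\end{equation}
Put $K_1=5K+2$ and $\vartheta=\exp(-K_1z^{-\epsilon}/\epsilon)$. Choose
$z_1\geq z_0$ so that $2K_1z_1^{-\epsilon}\leq c$ and
$\vartheta(z_1)\geq\frac12$. Using $E=\cE-2G$ we find, for $z\geq z_1$,
\begin{equation}\label{eq:mono}
 (\vartheta E)'\geq\vartheta\big((c-2K_1z^{-\epsilon})z^{-1}G
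 +(K_1-K)z^{-1-\epsilon}\cE\big)\geq(2K+1)z^{-1-\epsilon}\cE .
\end{equation}

For fixed $\delta$ the operator $A$ gains $l$ derivatives. So
$I=\int_{z_1}^\infty z^{-1-\epsilon}\cE\,\d z$ is finite, and
$Aa_\pm(z)\to Aa_\pm$ in $\cH^2$ by Lemma \ref{l:amp}. In particular $Yv\to0$
and $G\to0$, and \eqref{eq:wa} gives
\begin{equation}\label{eq:limits}
 E(\infty)=2\|Aa_+\|^2+2\|Aa_-\|^2,\qquad
 \Phi(\infty)=\|Aa_+\|^2-\|Aa_-\|^2 .
\end{equation}
From \eqref{eq:limits} and the bound on $\Phi'$ we get
\[
 E(\infty)\leq4\|Aa_\pm\|^2+2|\Phi(\infty)|\leq4\|Aa_\pm\|^2+\cE(z_1)+2KI .
\]
Integrating \eqref{eq:mono} gives $(2K+1)I\leq E(\infty)+\cE(z_1)$. Therefore
\[
 I\leq4\|Aa_\pm\|^2+2\cE(z_1),\qquad
 \|Aa_\mp\|^2\leq\|Aa_\pm\|^2+\cE(z_1)+KI .
\]

\noindent{\bf Step III}. We have $\|Aa_\pm\|\leq\|a_\pm\|_{-n}$, and
$\cE(v)\leq C\cE(w)$ by \eqref{eq:equiv}. Let $\delta\searrow0$ in the last
display. Then \eqref{eq:equiv}, \eqref{eq:local} and monotone convergence give
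\eqref{eq:main}.

Suppose that $u\in\cV(\lambda)$ has an amplitude in $L^2$. Take $n=0$ and $l$
large. By \eqref{eq:main}, $N_0(u)<\infty$ and both amplitudes are in $L^2$. By
\eqref{eq:diff} and \eqref{eq:limits},
\[
 \big|\,\|Aa_+\|^2-\|Aa_-\|^2-\Phi(Aw)(z)\big|
 \leq C\int_z^\infty s^{-1-\epsilon}\cE(w)(s)\,\d s .
\]
Let $\delta\searrow0$, use \eqref{eq:flux}, and then let $z\to\infty$. We
obtain $\|a_+\|=\|a_-\|$.
\end{proof}

\subsection{Uniqueness}

From now on $G,E,\cE$ are evaluated on $w$, and $y=\|w\|^2$. By \eqref{eq:P1},
\begin{equation}\label{eq:y}
 \tfrac12y''=\|Dw\|^2+G-y+\langle w,qw\rangle=2\|Dw\|^2-E+\langle w,qw\rangle .
\end{equation}

\begin{prop}\label{p:unique}
If $u\in\cV(\lambda)$ and one of its amplitudes vanishes, then $u=0$.
\end{prop}

\begin{proof}
By Proposition \ref{p:main} both amplitudes vanish. Take $n=0$ in its proof. By
\eqref{eq:mono} and \eqref{eq:limits}, $\vartheta E(Aw)$ is non-decreasing on
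$[z_1,\infty[$ with limit $0$. Letting $\delta\searrow0$ we find $E\leq0$
there, that is, $y+\|Dw\|^2\leq G$. In particular $\cE\leq2G$. The bounds
\eqref{eq:diff} also hold for $v=w$, for which $f=qw$. Hence, for some $c_1>0$
and all large $z$,
\begin{equation}\label{eq:Eprime}
 E'\geq c_1z^{-1}(y+\|Dw\|^2).
\end{equation}

Suppose that $y(z_2)>0$ for some large $z_2$. On the maximal interval
$[z_2,z_3[$ where $y>0$, put
\[
 \sigma=-\frac{y'}{2y},\qquad\sigma_+=\max(\sigma,0),\qquad p=-\frac Ey\geq0 .
\]
Since $y'=2\Re\langle w,Dw\rangle$, we have $\sigma^2y\leq\|Dw\|^2$. So
\eqref{eq:y} and \eqref{eq:Eprime} give
\[
 \sigma'=2\sigma^2-\frac{y''}{2y}\leq-p+Cz^{-2},\qquad
 p'=2\sigma p-\frac{E'}y\leq2\sigma_+p-c_1z^{-1}(1+\sigma^2).
\]
If $z_2$ is large enough, it follows that
\begin{equation}\label{eq:freq}
 (p+\sigma_+^2)'\leq-c_1z^{-1}(1+\sigma^2)+2Cz^{-2}\sigma_+\leq-\tfrac12c_1z^{-1}.
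\end{equation}
Thus $\sigma$ is bounded above, so $y$ cannot reach zero at a finite point, and
$z_3=\infty$. But then \eqref{eq:freq} forces the non-negative function
$p+\sigma_+^2$ to tend to $-\infty$, which is absurd.

Hence $u$ has compact support, and $u=0$ by Condition \ref{c:3}.
\end{proof}

\section{Generalized eigenfunctions}\label{s:gen}

We now remove the local term from \eqref{eq:main} and construct the solution
with a prescribed amplitude.

\subsection{Uniform bounds}

\begin{lemma}\label{l:elliptic}
For each $n\geq0$ there are $C$ and $R$ such that, for all $u\in\cV(\lambda)$
with $N_0(u)<\infty$,
\[
 \|\kappa_{n,\epsilon/2}u\|_{L^2(\R^d)}\leq C\big(N_n(u)+\|u\|_{L^2(r<R)}\big).
\]
\end{lemma}

\begin{proof}
Put $b=1+\epsilon+2n$. On $\Omega$ we have
$|u|^2\d x=\nu^{-2}|w|^2\d z\,\d\theta$ and
$\kappa_{n,\epsilon/2}^2\nu^{-2}\leq Cz^{-b}$. So it suffices to estimate the
finite integral $I=\int_{z_0}^\infty z^{-b}y\,\d z$.

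By \eqref{eq:y}, $G\leq\frac12y''+Cy$. Multiply by $z^{-b}$ and integrate by
parts twice. The boundary terms at infinity vanish along a sequence, because
$z^{-b}\cE$ is integrable. We get
$\int_{z_0}^\infty z^{-b}G\,\d z\leq CI+C\cE(z_0)$.

Next, $1\leq\eta s+(\eta s)^{-n}$ for all $\eta,s>0$. With $s=z^{-2}\Lambda^2$
this gives $y\leq C\eta G+\eta^{-n}z^{2n}\|w\|_{-n}^2$. Hence
\[
 I\leq C\eta\big(I+\cE(z_0)\big)+\eta^{-n}N_n(u)^2 .
\]
Take $\eta$ small and use \eqref{eq:local}.
\end{proof}

\begin{lemma}\label{l:compact}
Let $\lambda_j\to\lambda$ and $u_j\in\cV(\lambda_j)$. Suppose that $(u_j)$ is
bounded in $L^2_\loc$ and that $N_n(u_j)$ is bounded for some $n$. Then, along a
subsequence, $u_j$ converges in $L^2_\loc$ to some $u\in\cV(\lambda)$, and
$a_\pm[u_j]\to a_\pm[u]$ in $\cH^{-n-2}$.
\end{lemma}

\begin{proof}
By interior regularity, $(u_j)$ is bounded in
$C^\infty(\R^d\setminus\supp V_3)$. If $\chi\in C_c^\infty$ equals $1$ near
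$\supp V_3$, then $(H-\lambda_j)\chi u_j=[H_0,\chi]u_j$ is bounded in $L^2$. The
domain of $H$ is $H^2(\R^d)$, so $(u_j)$ is bounded in $H^2_\loc$. A subsequence
therefore converges to a solution $u$ at energy $\lambda$, weakly in
$H^2_\loc$, strongly in $L^2_\loc$, and in $C^\infty$ off $\supp V_3$.

The coordinates and $\rho$ depend continuously on $\lambda$, so $w_j\to w$ in
$C^\infty$. Fatou's lemma gives $N_n(u)<\infty$. The functions $a_\pm(z)$
converge for each fixed $z$, and \eqref{eq:rate} is uniform in $j$. Hence the
amplitudes converge.
\end{proof}

\begin{prop}\label{p:uniform}
For each even $n\geq0$ there is $C$ such that, for all $\lambda\in[0,\lambda_0]$
and all $u\in\cV(\lambda)$ with $a_\pm\in L^2(S^{d-1})$,
\begin{equation}\label{eq:uniform}
 \|\kappa_{n,\epsilon/2}u\|_{L^2(\R^d)}+N_n(u)+\|a_\mp\|_{-n}\leq C\|a_\pm\|_{-n}.
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{p:main}, $N_0(u)<\infty$. So \eqref{eq:main} with $l=n+4$
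and Lemma \ref{l:elliptic} give \eqref{eq:uniform} with an extra term
$C\|u\|_{L^2(r<R)}$ on the right. If this term were not bounded by
$C\|a_\pm\|_{-n}$, there would be $\lambda_j\to\lambda$ and such solutions
$u_j\in\cV(\lambda_j)$ with $\|u_j\|_{L^2(r<R)}=1$ and
$\|a_\pm[u_j]\|_{-n}\to0$. By the estimate just obtained, Lemma
\ref{l:compact} applies. It yields $u\in\cV(\lambda)$ with $\|u\|_{L^2(r<R)}=1$
and $a_\pm[u]=0$, contrary to Proposition \ref{p:unique}.
\end{proof}

\subsection{Existence and continuity}

\begin{prop}\label{p:U}
For each $\lambda\in[0,\lambda_0]$ and $a\in L^2(S^{d-1})$ there is a unique
$u=U^\pm(\lambda)a\in\cV(\lambda)$ with $a_\pm[u]=a$. The operator
$\Sigma(\lambda)$ defined by $U^-(\lambda)=U^+(\lambda)\Sigma(\lambda)$ is
unitary on $L^2(S^{d-1})$. For fixed $a$, the maps
$\lambda\mapsto U^\pm(\lambda)a\in L^2_\loc$ and
$\lambda\mapsto\Sigma(\lambda)a\in\cH^{-2}$ are continuous on $[0,\lambda_0]$.
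\end{prop}

\begin{proof}
Uniqueness is Proposition \ref{p:unique}. Since
$a_-[\bar u]=\overline{a_+[u]}$, it suffices to construct $U^+$; then
\begin{equation}\label{eq:conj}
 U^-(\lambda)a=\overline{U^+(\lambda)\bar a}.
\end{equation}

First fix $\lambda>0$ and $a\in C^\infty(S^{d-1})$. In this paragraph constants
may depend on both. Put $k=\sqrt{2\lambda}$ and $s=(1+\epsilon)/2$. Then
$z\asymp r$, and $g$, $\nu$ and $\partial_r\phi$ all equal
$k+O(r^{-\epsilon})$. Let $\chi$ be smooth, equal to $0$ near $z_0$ and to $1$
near $\infty$, and set
\[
 u_0=\chi(z)\rho^{-1}\e^{\i z}a(\theta).
\]
By \eqref{eq:P2}, $P(\e^{\i z}a)=O(z^{-1-\epsilon})$, so
$(H-\lambda)u_0\in L^{2,s}$. Define
\begin{equation}\label{eq:U}
 u=u_0-u_1,\qquad u_1=R(\lambda-\i0)(H-\lambda)u_0 .
\end{equation}
By Proposition \ref{p:positive} (ii), $u$ is a solution with
$u,\nabla u\in L^{2,-s}$. Hence $N_0(u)<\infty$. Moreover
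\[
 \rho^{-1}(\partial_z+\i)(\rho u_1)
 =k^{-1}(\partial_r+\i k)u_1+O(r^{-\epsilon})(|u_1|+|\nabla u_1|).
\]
The last term is in $L^{2,-(1-\epsilon)/2}$. By this and the radiation
condition, the mean of $\|(\partial_z+\i)(\rho u_1)\|^2$ over $[z_0,z]$ tends to
$0$ as $z\to\infty$. For large $z$ we have
$2\|a_+(z)-a\|=\|(\partial_z+\i)(\rho u_1)\|$. Thus $a_+[u]=a$.

For general $\lambda\geq0$ and $a\in L^2$, choose positive
$\lambda_j\to\lambda$ and smooth $a_j\to a$. By \eqref{eq:uniform} with $n=0$,
Lemma \ref{l:compact} applies to $U^+(\lambda_j)a_j$ and gives the required
solution.

The map $\Sigma(\lambda)$ sends $a_-[u]$ to $a_+[u]$. It is isometric by
Proposition \ref{p:main}, and onto because $a_+$ can be prescribed. Finally let
$\lambda_j\to\lambda$ be arbitrary. By Lemma \ref{l:compact} and uniqueness,
every subsequence of $U^\pm(\lambda_j)a$ has a further subsequence which
converges to $U^\pm(\lambda)a$, with both amplitudes converging in $\cH^{-2}$.
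This proves the continuity.
\end{proof}

\section{Wave matrices}\label{s:wave}

In this section we identify $U^\pm(\lambda)$ with the wave matrices, which is
purely a question about positive energies, and deduce Theorem \ref{thm:W}. Put
\[
 c_d=(2\pi)^{-1/2}\e^{-\i\pi(d-1)/4},\qquad(\Pi\tau)(\omega)=\tau(-\omega).
\]

\begin{prop}\label{p:ident}
For $\lambda\in\,]0,\lambda_0[$ we have $W^+(\lambda)=c_dU^+(\lambda)$ and
$W^-(\lambda)=\bar c_dU^-(\lambda)\Pi$.
\end{prop}

\begin{proof}
We verify the first formula of \eqref{eq:matrices}. The definitions give
$W^-f=\overline{W^+\bar f}$ and
$\cF_0(\lambda)\bar f=\overline{\Pi\cF_0(\lambda)f}$. In view of
\eqref{eq:conj}, it suffices to treat $W^+$.

Let $\hat f\in C_c^\infty(\{0<\xi^2<2\lambda_0\})$ and
$\tau_\lambda=\cF_0(\lambda)f$. Only $\lambda$ in a compact subset of
$]0,\lambda_0[$ occur, and the estimates below are uniform on that set. With
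$k=\sqrt{2\lambda}$ we have
$J^+\e^{-\i tH_0}f=\int\e^{-\i t\lambda}j_\lambda\,\d\lambda$, where
\[
 j_\lambda(x)=(2\pi)^{-d/2}k^{(d-2)/2}\int\e^{\i\phi^+(x,\omega,\lambda)}
 \chi_1(r)\chi_2(\hat x\cdot\omega)\tau_\lambda(\omega)\,\d\omega .
\]
We may assume that $\chi_2$ localizes to the cap of Lemma \ref{l:phase}. That
lemma, the relation $h=kr(1+O(r^{-\mu}))$ and the stationary phase formula
\cite[Theorem 7.7.5]{Ho1} give
\[
 j_\lambda(x)=c_dk^{-\frac12}r^{-\frac{d-1}2}\e^{\i\phi(x,\lambda)}
 \big(\tau_\lambda(\hat x)+O(r^{-\epsilon})\big).
\]
Let $u_0$ be as in \eqref{eq:U}, with $a=c_d\tau_\lambda$. By \eqref{eq:rho},
\begin{equation}\label{eq:rem}
 j_\lambda-u_0\ \text{ is bounded in }L^{2,-(1-\epsilon)/2}.
\end{equation}

In the rest of the proof inner products are taken over $\R^d$. Let
$\psi\in C_c^\infty(\R^d)$ and $\psi_\eta=R(\lambda+\i\eta)\psi$. Taking Abel
means in \eqref{eq:W}, we obtain
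\begin{equation}\label{eq:abel}
\begin{split}
 \langle\psi,W^+f\rangle
 &=\lim_{\eta\searrow0}\eta\int_0^\infty\e^{-\eta t}
 \langle\e^{-\i tH}\psi,J^+\e^{-\i tH_0}f\rangle\,\d t\\
 &=\lim_{\eta\searrow0}\int\i\eta\langle\psi_\eta,j_\lambda\rangle\,\d\lambda .
\end{split}
\end{equation}
Fubini's theorem applies because $j_\lambda$ is bounded in $L^{2,-1}$ and
$\|\e^{-\i tH}\psi\|_{L^{2,1}}\leq C(1+t)$. The latter holds since
$[H,x]=-\nabla$ is $H$-bounded.

By Proposition \ref{p:positive} (ii),
$\eta\|\psi_\eta\|_{L^2}^2=\Im\langle\psi,\psi_\eta\rangle$ is bounded. So
$\psi_\eta$ is $O(\eta^{-1/2})$ in $L^2$, and the same then holds for
$H\psi_\eta$ and $\nabla\psi_\eta$. Hence
$x\psi_\eta=R(\lambda+\i\eta)(x\psi-\nabla\psi_\eta)$ is $O(\eta^{-3/2})$ in
$L^2$. H\"older's inequality now gives
\[
 \eta\|\psi_\eta\|_{L^{2,(1-\epsilon)/2}}=O(\eta^{\epsilon/2}).
\]
By \eqref{eq:rem} we may therefore replace $j_\lambda$ by $u_0$ in
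\eqref{eq:abel}. Since $\psi=(H-\lambda-\i\eta)\psi_\eta$, an integration by
parts and \eqref{eq:U} give
\[
 \i\eta\langle\psi_\eta,u_0\rangle
 =\langle\psi,u_0\rangle-\langle\psi_\eta,(H-\lambda)u_0\rangle
 \longrightarrow\langle\psi,u_0-u_1\rangle
 =\langle\psi,c_dU^+(\lambda)\tau_\lambda\rangle,
\]
uniformly in $\lambda$. Thus
$W^+f=\int c_dU^+(\lambda)\tau_\lambda\,\d\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
Define $W^\pm(0)$ by the formulas of Proposition \ref{p:ident}. By Proposition
\ref{p:U}, $W^\pm(\lambda)\tau\in L^2_\loc$ is continuous on $[0,\lambda_0[$ for
each $\tau\in L^2(S^{d-1})$. In particular $W^\pm(0)$ does not depend on the
choice of $\lambda_0$ and $\epsilon$. It suffices to prove the theorem on
$[0,\lambda_0[$ and for our fixed small $\epsilon$.

By \eqref{eq:uniform}, $\kappa_{n,\epsilon/2}W^\pm(\lambda)$ is uniformly
bounded in $\cB(\cH^{-n},L^2(\R^d))$ for even $n\geq0$. By complex
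interpolation this holds for all $n\geq0$. Consequently
$1_{\{r>R\}}\kappa_{n,\epsilon}W^\pm(\lambda)$ has norm $O(R^{-\epsilon/2})$,
uniformly in $\lambda$.

For fixed $R$, the family $1_{\{r\leq R\}}W^\pm(\lambda)$ is uniformly bounded
on $\cH^{-n-1}$, hence strongly continuous there by density. The embedding
$\cH^{-n}\subset\cH^{-n-1}$ is compact, so the family is norm continuous on
$\cH^{-n}$. The weight $\kappa_{n,\epsilon}$ is continuous in $(x,\lambda)$.
Thus $\kappa_{n,\epsilon}W^\pm(\lambda)$ is a uniform limit of norm continuous
functions.

For the last assertion take $\epsilon<s-\frac12-\frac\mu4$. Then
$\langle x\rangle^{-s}\kappa_{0,\epsilon}^{-1}$ tends to $0$ at infinity,
uniformly in $\lambda$. So it depends continuously on $\lambda$ in the supremum
norm.
\end{proof}

\begin{remarks*}
The complementary statements of \cite[Theorems 6.5 and 6.6]{DS2} follow at once.
\begin{enumerate}[\quad\normalfont1)]
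\item Let $n=|\beta|+\frac{d-1}2$, and let $\delta_\omega$ be the point mass at
$\omega$. The map $\omega\mapsto\partial_\omega^\beta\delta_\omega$ is
continuous in $\cH^{-n-\epsilon}$, and
$\kappa_{n,2\epsilon}=g^\epsilon\kappa_{n+\epsilon,\epsilon}$. So
$\kappa_{n,2\epsilon}\partial_\omega^\beta W^\pm(\lambda)\delta_\omega\in L^2(\R^d)$
is continuous in $(\omega,\lambda)\in S^{d-1}\times[0,\infty[$.
\item For $\lambda>0$, asymptotic completeness says that
$W^\pm(\lambda)W^\pm(\lambda)^*$ is the spectral density of $H$. By Theorem
\ref{thm:W}, this density has a limit at zero in $\cB(L^{2,s},L^{2,-s})$ for
$s>\frac12+\frac\mu4$, and the limit is $W^\pm(0)W^\pm(0)^*$.
\end{enumerate}
\end{remarks*}

\section{Scattering matrices}\label{s:scat}

It remains to identify $S(\lambda)$ with $\Sigma(\lambda)$, up to a phase and a
reflection, and to read off its properties.

\begin{proof}[Proof of Theorem \ref{thm:S}]
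Put
\[
 \tilde S(\lambda)=\e^{\i\pi(d-1)/2}\,\Sigma(\lambda)\Pi,\qquad
 0\leq\lambda<\lambda_0 .
\]
These operators are unitary, and
$W^-(\lambda)=W^+(\lambda)\tilde S(\lambda)$ by Proposition \ref{p:ident}.

By \eqref{eq:uniform}, $\Sigma(\lambda)$ and
$\Sigma(\lambda)^{-1}=\Sigma(\lambda)^*$ are uniformly bounded on $\cH^{-n}$ for
even $n\geq0$. By duality and interpolation they are uniformly bounded on
$\cH^n$ for every real $n$. If $a$ is smooth, $\Sigma(\lambda)a$ is therefore
bounded in every $\cH^n$. It is continuous in $\cH^{-2}$ by Proposition
\ref{p:U}, and hence in every $\cH^n$. By density, $\tilde S(\lambda)$ is
strongly continuous on each $\cH^n$. Composing with the compact embedding
$\cH^n\subset\cH^{n-\epsilon}$ gives norm continuity in
$\cB(\cH^n,\cH^{n-\epsilon})$.

By \eqref{eq:uniform}, the first formula of \eqref{eq:matrices} extends to all
$f\in L^2$ with $\hat f$ supported in $\{\xi^2<2\lambda_0\}$. Given such an
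$f$, define $f_1\in L^2$ by
$\cF_0(\lambda)f_1=\tilde S(\lambda)\cF_0(\lambda)f$. Then $W^-f=W^+f_1$. Since
$W^+$ is isometric, $Sf=f_1$. Thus $S(\lambda)=\tilde S(\lambda)$ for
$0<\lambda<\lambda_0$, and the theorem holds with $S(0)=\tilde S(0)$.
\end{proof}

\begin{thebibliography}{GHS}

\bibitem[ACH]{ACH} S.~Agmon, J.~Cruz-Sampedro, I.~Herbst, \emph{Generalized
Fourier transform for Schr\"odinger operators with potentials of order zero},
J. Funct. Anal. \textbf{167} (1999), 345--369.

\bibitem[AH]{AH} S.~Agmon, L.~H\"ormander, \emph{Asymptotic properties of
solutions of differential equations with simple characteristics}, J. Analyse
Math. \textbf{30} (1976), 1--38.

\bibitem[AN]{AN} S.~Agmon, L.~Nirenberg, \emph{Lower bounds and uniqueness
theorems for solutions of differential equations in a Hilbert space}, Comm.
Pure Appl. Math. \textbf{20} (1967), 207--229.

\bibitem[CV]{CV} F.~Cardoso, G.~Vodev, \emph{Uniform estimates of the resolvent
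of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II},
Ann. Henri Poincar\'e \textbf{3} (2002), 673--691.

\bibitem[Da]{Da} K.~Datchev, \emph{Quantitative limiting absorption principle
in the semiclassical limit}, Geom. Funct. Anal. \textbf{24} (2014), 740--747.

\bibitem[DG]{DG} J.~Derezi\'nski, C.~G\'erard, \emph{Scattering theory of
classical and quantum $N$-particle systems}, Springer, 1997.

\bibitem[DS1]{DS1} J.~Derezi\'nski, E.~Skibsted, \emph{Classical scattering at
low energies}, in: Perspectives in Operator Algebras and Mathematical Physics,
Theta, 2008, 51--83; arXiv:math-ph/0604042.

\bibitem[DS2]{DS2} J.~Derezi\'nski, E.~Skibsted, \emph{Quantum scattering at
low energies}, J. Funct. Anal. \textbf{257} (2009), 1828--1920;
arXiv:0712.0195.

\bibitem[Ei]{Ei} D.~M.~Eidus, \emph{The principle of limiting absorption},
Amer. Math. Soc. Transl. (2) \textbf{47} (1965), 157--191.

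\bibitem[FS]{FS} S.~Fournais, E.~Skibsted, \emph{Zero energy asymptotics of the
resolvent for a class of slowly decaying potentials}, Math. Z. \textbf{248}
(2004), 593--633; arXiv:math-ph/0306051.

\bibitem[Fr]{Fr} K.~O.~Friedrichs, \emph{The identity of weak and strong
extensions of differential operators}, Trans. Amer. Math. Soc. \textbf{55}
(1944), 132--151.

\bibitem[GY]{GY} Y.~G\^atel, D.~Yafaev, \emph{On solutions of the Schr\"odinger
equation with radiation conditions at infinity: the long-range case}, Ann.
Inst. Fourier \textbf{49} (1999), 1581--1602.

\bibitem[GHS]{GHS} J.~Gell-Redman, A.~Hassell, J.~Shapiro, \emph{Regularity of
the scattering matrix for nonlinear Helmholtz eigenfunctions},
arXiv:2012.12505.

\bibitem[Ho1]{Ho1} L.~H\"ormander, \emph{The analysis of linear partial
differential operators I}, Springer, 1983.

\bibitem[Ho2]{Ho2} L.~H\"ormander, \emph{The analysis of linear partial
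differential operators IV}, Springer, 1985.

\bibitem[II]{II} T.~Ikebe, H.~Isozaki, \emph{A stationary approach to the
existence and completeness of long-range wave operators}, Integral Equations
Operator Theory \textbf{5} (1982), 18--49.

\bibitem[IS]{IS} T.~Ikebe, Y.~Sait\=o, \emph{Limiting absorption method and
absolute continuity for the Schr\"odinger operator}, J. Math. Kyoto Univ.
\textbf{12} (1972), 513--542.

\bibitem[IK]{IK} H.~Isozaki, H.~Kitada, \emph{Modified wave operators with
time-independent modifiers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
\textbf{32} (1985), 77--104.

\bibitem[IT]{IT} K.~Ito, T.~Tagawa, \emph{Low-energy resolvent estimates for
slowly decaying attractive potentials}, arXiv:2601.01102.

\bibitem[Ka]{Ka} T.~Kato, \emph{Growth properties of solutions of the reduced
wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12}
(1959), 403--425.

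\bibitem[Sk]{Sk} E.~Skibsted, \emph{Renormalized two-body low-energy
scattering}, J. Anal. Math. \textbf{122} (2014), 25--68; arXiv:1203.6197.

\bibitem[Su]{Su} E.~Sussman, \emph{Hydrogen-like Schr\"odinger operators at low
energies}, arXiv:2204.08355.

\bibitem[Ya]{Ya} D.~Yafaev, \emph{The low energy scattering for slowly
decreasing potentials}, Comm. Math. Phys. \textbf{85} (1982), 177--196.

\end{thebibliography}

\end{document}
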